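\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\title{Counting the Conjugates of Dessins d'Enfants by Means of Hurwitz Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\textbf{Proof}}{\hfill $\square$ \\}
\newcommand{\Z}{\ensuremath{\mathbb{Z}}}
\newcommand{\Q}{\ensuremath{\mathbb{Q}}}
\newcommand{\C}{\ensuremath{\mathbb{C}}}
\newcommand{\Qb}{\ensuremath{\overline{\mathbb{Q}}}}
\newcommand{\PP}{\ensuremath{\mathbb{P}}}
\newcommand{\K}{\ensuremath{\mathcal{K}}}
\newcommand{\D}{\ensuremath{\mathcal{D}}}

\begin{document}

\maketitle

\begin{abstract}
To every topological type of branched covers of the sphere, of degree $d$
with $k\geq3$ branch points, we attach an explicit set of dessins d'enfants
of degree polynomial in $k$ and $d$. We prove that the Galois orbits of
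these dessins correspond exactly to the Galois orbits of topological types,
so that their sizes are Hurwitz numbers times an explicit factor. It follows
that computing the degree of the field of moduli of a dessin is \#P-hard,
and that Hurwitz's classification problem reduces in polynomial time to
Galois conjugacy of dessins. The tool is a new explicit form of Hilbert's
irreducibility theorem, in which the size of the specialization point
depends only logarithmically on the degree of the cover.
\end{abstract}

\section{Introduction}

A \emph{dessin d'enfant} is an isomorphism class of connected finite covers
$\beta:X\to\PP^1$ which are unbranched outside $\{0,1,\infty\}$. It is given
by a pair of permutations, and it is also defined over $\Qb$, so the group
$\mathrm{Gal}(\Qb/\Q)$ acts on dessins. We write $M(\beta)$ for the number
of conjugates of $\beta$, that is, for the degree of its field of moduli.
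Grothendieck asked how much of this action can be read from the
permutations.

Counting the dessins with the ramification data of $\beta$ gives an upper
bound for $M(\beta)$. For the dessins of integral Lam\'e equations with
dihedral monodromy, the count was set up in \cite{Litcanu} and completed by
Dahmen \cite{Dahmen}. Finer Galois invariants improve such upper bounds; see
\cite{Wood}, and \cite{Singh} for the present state of that subject. To
prove that two dessins \emph{are} conjugate is harder. The usual method is
to study the ramification of the field of moduli at one prime, as is done
for Lam\'e equations in \cite{Zapponi}.

There is an older, purely topological, classification problem. Two connected
branched covers of the sphere are in the same \emph{Hurwitz class} if they
differ by orientation preserving homeomorphisms of source and target. For
degree $d$ and $k$ branch points, the classes are the orbits of the braid
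group $B_k$ on the transitive $k$-tuples of nontrivial elements of $S_d$
with product $1$, taken up to simultaneous conjugation. The size of the
orbit of a class $\K$ is its \emph{Hurwitz number} $H(\K)$. It counts the
covers in $\K$ with a given set of branch points. The classes are also the
geometric components of a Hurwitz space over $\Q$ \cite{Fulton,LZ}, so the
Galois group permutes them; we write $\K^\sigma$ for the conjugate of $\K$
under $\sigma$.

By Hilbert's irreducibility theorem, the covers in $\K$ with sufficiently
general rational branch points are all conjugate. The expectation that this
persists at arithmetically special branch points lies behind the conjecture
of Roberts and Venkatesh \cite{RV}. To obtain dessins we need very special
branch points, namely points which a Belyi map of small degree sends into
$\{0,1,\infty\}$. Effective versions of Hilbert's theorem such as
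\cite{DW,PS} do not provide these. Their bounds grow with the degree of the
Hurwitz space over its base, which is exponential in $k$ and $d$, and they
give no control of the Belyi degree.

In this article we show that the roots of an explicit truncated binomial
polynomial are good specialization points (theorem \ref{thm hilbert}). This
gives, for every class $\K$, a set $\D(\K)$ of dessins of degree less than
$606k^4d^3$ such that
\[ M(\beta)=6k^2d^2\sum_{\K'}H(\K')\qquad\mbox{for all }\beta\in\D(\K), \]
where $\K'$ runs through the conjugates of $\K$ (theorem \ref{thm orbits}).
We deduce that Grothendieck's problem contains Hurwitz's problem (theorem
\ref{thm reduction}), and that computing $M(\beta)$ from the permutations is
\#P-hard (theorem \ref{thm hard}). So unless permanents can be computed in
polynomial time, no polynomial time rule gives the number of conjugates of a
dessin. Our dessins are composite. We do not determine the orbits of the
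Lam\'e dessins or of typical dessins, and we do not prove that deciding
conjugacy is NP-hard.

The proof of theorem \ref{thm hilbert} uses the rationality argument of
Borel and Dwork \cite{Dwork}. The use of $p$-adic sizes of algebraic
functions for Hilbert's theorem goes back to Sprind\v{z}uk and Bombieri
\cite{Bombieri}, and the underlying connectedness principle is that of Ihara
\cite{Ihara} and Bost \cite{Bost}. The local analysis at large primes is in
the spirit of \cite{Beckmann}, and the irreducibility of truncated binomials
themselves was studied in \cite{FKP}.

\section{The Arithmetic}

Let $m\geq101$ be an integer. We put $a:=100m$ and
\[ P(z):=\sum_{j=0}^m\binom{a+j-1}{j}z^{m-j},\qquad
   \kappa:=a\binom{a+m}{m}. \]
The polynomial $P$ is monic, and comparing coefficients gives
\begin{equation}\label{eqn ode}
z(z-1)P'(z)+(a+m-mz)P(z)=\kappa.
\end{equation}
In particular $P(0)$ and $P(1)$ divide $\kappa$. From
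\[ \frac1\kappa=\int_0^1x^{a-1}(1-x)^m\,dx
   =\sum_{j=0}^m\binom mj\frac{(-1)^j}{a+j} \]
we see that for every prime $p$
\begin{equation}\label{eqn kappa}
|\kappa|_p^{-1}\leq a+m\leq m^2.
\end{equation}

Let $U:=\PP^1-\{0,1,\infty\}$, with coordinate $z$. We will use the
following three results.
\begin{itemize}
\item[(i)] (Dwork and Robba \cite[\S3]{DR}.) Suppose that a finite cover of
degree $N$ of the $w$-line over $\C_p$ is unramified over the disc
$|w|<\rho$. Then the Taylor series in $w$ of a regular function on the
cover, at any point above $w=0$, converges for
$|w|<\rho\,p^{-1/(p-1)}/N$.

\item[(ii)] (Abhyankar's lemma \cite[XIII.5]{SGA1}.) Let $V$ be the ring of
integers of the completed maximal unramified extension of $\Q_p$, and let
$Y$ be a finite \'etale cover of $U$ over $V$. Represent each residue class
of $V$ by an element $\alpha$, using $0$ and $1$ for their own classes. Then
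the normalization of $V[[z-\alpha]]$ in $Y$ is a product of rings $V[[u]]$
with $u^e=z-\alpha$ and $p\nmid e$. Here $e=1$ unless $\alpha\in\{0,1\}$.

\item[(iii)] (Rosser and Schoenfeld \cite{RS}.) The number $\pi(x)$ of
primes up to $x>1$ is less than $1.26\,x/\log x$.
\end{itemize}

\begin{theorem}\label{thm hilbert}
Let $D\geq2$ and let $Y$ be a finite \'etale cover of degree $n$ of $U$ over
$\Z[1/D!]$. Suppose that
\[ m\geq\max\bigl(101,\;D,\;2\pi(D)\log n\bigr). \]
Then two points of $Y(\Qb)$ which lie above roots of $P$ are Galois
conjugate if and only if they lie on the same irreducible component of
$Y_\Q$. In particular $P$ is irreducible.
\end{theorem}

\begin{proof}
Let $A$ be the integral closure of $\Z[z]$ in the product of the function
fields of the components of $Y_\Q$, and put $w:=P(z)$. The curve
$\mathrm{Spec}(A\otimes\Q)$ is a finite cover of degree $mn$ of the
$w$-line. Its branch points, and those of $P$, are among the numbers $P(c)$
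with $c(c-1)P'(c)=0$. For such $c$, equation (\ref{eqn ode}) gives
\[ P(c)=\frac{\kappa}{a+m-mc}. \]
The number $mc$ is an algebraic integer. The ratios of consecutive
coefficients of $P$ are at most $a$, so the complex roots of $P$ have
absolute value at most $a$ (Enestr\"om--Kakeya), and the same then holds for
$P'$. Therefore
\begin{equation}\label{eqn branch}
|P(c)|_\infty\geq r_\infty:=\frac{\kappa}{a+m+am},\qquad
|P(c)|_p\geq|\kappa|_p\quad\mbox{for all }p.
\end{equation}
So the roots of $P$ are distinct and lie in $U$, and $w$ is a local
parameter at every point $\xi$ of $Y$ above them. For $b\in A$ let
$b_\xi\in\Qb[[w]]$ be the expansion of $b$ at $\xi$. Let $O$ be a Galois
orbit of such points, and put
\[ F_b:=\sum_{\xi\in O}b_\xi\in\Q[[w]]. \]
We will show that $F_b$ is a polynomial. We examine it at every place of
$\Q$, after embedding $\Qb$ in $\C$ or $\C_p$. There are four cases.

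\emph{Case A: the infinite place.} By (\ref{eqn branch}) the cover is
unramified over the disc $|w|<r_\infty$. So every $b_\xi$ converges on this
disc.

\emph{Case B: $p\leq D$.} By (\ref{eqn branch}) and (i), every $b_\xi$
converges for
\[ |w|<r_p:=|\kappa|_p\,p^{-1/(p-1)}/(mn). \]

\emph{Case C: $D<p\leq m$.} Here we apply (i) only to $P$. The expansion
$z_\xi(w)$ converges for
\[ |w|<r_p:=|\kappa|_p\,p^{-1/(p-1)}/m. \]
Its values on this open disc are integral, because $P$ is monic. So they lie
in one residue class, say that of $\alpha$. By (\ref{eqn branch}) they
differ from $0$ and $1$. The point $\xi$ belongs to one of the rings
$V[[u]]$ of (ii). If $e>1$, then $z_\xi(w)-\alpha$ has no zeros on the disc.
It is then a constant times a function with values in $1+\{|x|<1\}$, and
since $p\nmid e$ it has an analytic $e$-th root. So for every $e$ the
expansion $u_\xi(w)$ is analytic on the disc, with values of absolute value
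less than $1$. As $b$ is integral over $\Z[z]$, it is given by an element of
$V[[u]]$. Hence $b_\xi$ converges for $|w|<r_p$.

\emph{Case D: $p>m$.} We claim that $F_b$ has $p$-integral coefficients. Let
$R=V[[u]]$ be one of the rings of (ii) in which $w=P(\alpha+u^e)$ is not a
unit. By Weierstrass preparation $R$ is finite and free over $V[[w]]$. The
points $\xi$ which belong to $R$ are the roots of the Weierstrass polynomial
of $w$. We show that this polynomial is irreducible over the fraction field
of $V$.

If $\alpha\in\{0,1\}$, then the constant term $P(\alpha)$ of $w$ divides
$\kappa$, and $p^2\nmid\kappa$ by (\ref{eqn kappa}). So the Weierstrass
polynomial is an Eisenstein polynomial. Otherwise $e=1$, and $\alpha$ is a
root of $P$ modulo $p$ of some multiplicity $j$ with $1\leq j\leq m<p$.
Modulo $p$, the left hand side of (\ref{eqn ode}) then has order exactly
$j-1$ at $\alpha$. It is constant, so $j=1$ and the Weierstrass polynomial
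is linear.

It follows that $O$ contains either all or none of the points which belong
to $R$. The sum of $b_\xi$ over these points is the trace of $b$ from $R$ to
$V[[w]]$. So $F_b\in V[[w]]$, as claimed.

We now multiply the radii. Since $\kappa\geq a\cdot101^m$ and
$a+m+am\leq a(m+2)$, we have
\[ \log r_\infty\geq m\log101-\log(m+2)\geq4.56\,m. \]
For $p\leq m$ we use (\ref{eqn kappa}) and $p^{1/(p-1)}\leq2\leq m^{0.16}$.
They give $-\log r_p\leq3.16\log m$ in case C, and the same bound plus
$\log n$ in case B. With (iii) we obtain
\[ \log\Bigl(r_\infty\prod_{p\leq m}r_p\Bigr)
   \geq4.56\,m-3.99\,m-\pi(D)\log n>0. \]
If $c_j$ is the coefficient of $w^j$ in $F_b$, then cases A, B and C show
that $|c_j|_\infty\prod_{p\leq m}|c_j|_p$ tends to $0$. By case D and the
product formula, this quantity is at least $1$ whenever $c_j\neq0$. We
conclude that $F_b\in\Q[w]$ for every $b\in A$.

Let $\varepsilon$ be the idempotent of $A\otimes_{\Z[w]}\Q[[w]]$ which
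equals $1$ at the points of $O$ and $0$ at the other points above $w=0$.
Then $F_b=\mathrm{Tr}(\varepsilon b)$. The trace form of
$A\otimes_{\Z[w]}\Q(w)$ over $\Q(w)$ is nondegenerate, so $\varepsilon$ lies
in this algebra, which is the product of the function fields of the
components of $Y_\Q$. Hence $O$ is the full fibre above $w=0$ of a union of
components. Every component has a nonempty Galois stable fibre, so there is
just one component in this union. This proves the first statement. The
second is the case $Y=U$.
\end{proof}

The degree $n$ was used only in case B, to show that $Y$ splits over certain
discs. The Galois closure of $Y$ splits over the same discs. So with the
same $m$, for a root $y$ of $P$, the group $\mathrm{Gal}(\Qb/\Q(y))$ acts on
the fibre $Y_y$ through the whole arithmetic monodromy group of $Y$.

\section{The Dessins}

Let $k\geq3$ and $d\geq2$, and from now on take $m:=6k^2d^2$. We define
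\[ \gamma(z):=\frac{(z-1)^aP(z)}{z^{a+m}},\qquad
   g(x):=\frac{kx-x^k}{k-1},\qquad h(x):=g(x)^{k-1}. \]
By (\ref{eqn ode}) we have $\gamma'(z)=\kappa(z-1)^{a-1}z^{-a-m-1}$. So
$\gamma$ is a Belyi map of degree $101m$ with the ramification data of table
\ref{table gamma}. Each row of the table lists the multiplicities of the
points above one branch point.

\begin{table}[h!]
\centering
\begin{tabular}{c|c|c|c|l}
& $0$ & $1$ & $\infty$ & \\
\hline
$0$ & & $a$ & & $+\,m$ simple points, the roots of $P$ \\
\hline
$1$ & & & $m+1$ & $+\,(a-1)$ simple points \\
\hline
$\infty$ & $a+m$ & & & \\
\end{tabular}
\caption{The map $\gamma$}\label{table gamma}
\end{table}

Let $Z$ be the group of $(k-1)$-th roots of unity. For $\zeta\in Z$ we have
$g(\zeta x)=\zeta g(x)$ and $g(\zeta)=\zeta$. The elements of $Z$ are the
finite critical points of $g$, and they are simple. So $h$ is unbranched
outside $\{0,1,\infty\}$.

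Let $\K$ be a Hurwitz class of degree $d$ with $k$ branch points. We define
$\D(\K)$ as the set of dessins
\[ \gamma\circ h\circ f, \]
where $s$ is a number with $P(s^{k-1})=0$ and $f$ is a cover in $\K$ whose
set of branch points is $g^{-1}(s)$. These are indeed dessins, since $h$
maps $g^{-1}(s)$ to a root of $P$. Their degree is $606k^3(k-1)d^3$. We
first check that the dessin remembers $f$.

\begin{lemma}\label{lem unique}
Let $X$ be a connected curve and let $f,f':X\to\PP^1$ be covers of degree at
most $d^2$ which are unbranched over $g^{-1}(Z)$. If
$\gamma\circ h\circ f=\gamma\circ h\circ f'$, then $f'=\zeta f$ for some
$\zeta\in Z$.
\end{lemma}

\begin{proof}
The functions $F:=h\circ f$ and $F':=h\circ f'$ have degree at most $m$. By
table \ref{table gamma}, the poles of $\gamma\circ F$ are the zeros of $F$.
The zeros of $\gamma\circ F-1$ of order greater than $m$ are the poles of
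$F$. In both cases the multiplicities determine each other. The same holds
for $F'$, so $F'/F$ is constant. The zeros of $\gamma\circ F$ of order
greater than $m$ are the points where $F=1$, and likewise for $F'$. Hence
$F'=F$.

So $g\circ f'=\zeta\,(g\circ f)$ for some $\zeta\in Z$, and after replacing
$f$ by $\zeta f$ we have $g\circ f'=g\circ f$. In particular $f$ and $f'$
have the same polar divisor. Let $\eta\in Z$. Since $f$ is unbranched over
$g^{-1}(\eta)$, the multiple zeros of $g\circ f-\eta$ are exactly the zeros
of $f-\eta$, which are simple. The same holds for $f'$. So
$(f'-\eta)/(f-\eta)$ is constant. Using this for two different $\eta$, we
obtain $f'=f$.
\end{proof}

\begin{theorem}\label{thm orbits}
The set $\D(\K)$ has $mH(\K)$ elements, and different classes with the same
$k$ and $d$ give disjoint sets. The Galois orbit of any $\beta\in\D(\K)$ is
the union of the sets $\D(\K^\sigma)$, $\sigma\in\mathrm{Gal}(\Qb/\Q)$. In
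particular, if $\K$ is Galois stable, then $\D(\K)$ is a single orbit and
\[ M(\beta)=6k^2d^2H(\K). \]
\end{theorem}

\begin{proof}
There are $m(k-1)$ choices for $s$, and for each of them $H(\K)$ choices for
$f$. By lemma \ref{lem unique}, the pairs which give the same dessin as
$(s,f)$ are exactly the $k-1$ pairs $(\zeta s,\zeta f)$. As $\zeta f$ is in
the class of $f$, the first two statements follow.

Put $D:=\max(k,d)$ and
$T:=\mathrm{Spec}\,\Z[1/D!][s,1/(s^{k-1}-1)]$. The divisor $g(x)=s$ in
$\PP^1_T$ is finite \'etale over $T$, and the order of $S_d$ is invertible
on $T$. By Grothendieck's specialization theorem \cite[XIII.2]{SGA1} (see
also \cite{Fulton}), there is a finite \'etale scheme $\mathcal H$ over $T$
whose geometric points above $s$ are the isomorphism classes of covers of
degree $d$, connected or not, which are unbranched outside $g^{-1}(s)$. Its
degree is at most $(d!)^{k-1}$. Let $\mathcal H_0$ be its fibre at $s=0$,
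and let $Y$ be the part where $s\neq0$. Through $z=s^{k-1}$, both $Y$ and
$Y\times\mathcal H_0$ are finite \'etale covers of $U$ over $\Z[1/D!]$.
Their degrees $n$ are at most $(k-1)(d!)^{2k-2}$. So $\log n\leq2kd\log D$,
and by (iii)
\[ 2\pi(D)\log n\leq5.04\,kdD\leq m. \]
Hence theorem \ref{thm hilbert} applies to both covers. The second one will
be needed below.

Next we determine the geometric components of $Y$. The set $g^{-1}(0)$
consists of $0$ and the points $k^{1/(k-1)}\zeta$, $\zeta\in Z$. The
polynomial $g$ folds the segment from $0$ to $k^{1/(k-1)}\zeta$ onto the
segment from $0$ to $\zeta$. So when $s$ runs from $0$ towards $\zeta$, once
around $\zeta$, and back, the set $g^{-1}(s)$ undergoes the half twist along
the first segment. These $k-1$ segments form a tree on the $k$ points, so
the half twists generate $B_k$. Therefore $\pi_1(\C-Z)$ maps onto $B_k$, and
so does $\pi_1(\C-Z-\{0\})$. It follows that the pairs $(s,f)$ with
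$f\in\K$ form one connected component of $Y(\C)$.

The irreducible component of $Y_\Q$ which contains it consists of the pairs
with $f$ in some $\K^\sigma$. By theorem \ref{thm hilbert}, those among them
with $P(s^{k-1})=0$ form one Galois orbit. The map
$(s,f)\mapsto\gamma\circ h\circ f$ is Galois equivariant, because $\gamma$
and $h$ have rational coefficients. This finishes the proof.
\end{proof}

\section{The Combinatorics}

In this section dessins are given by pairs of permutations, and Hurwitz
classes by $k$-tuples of permutations.

From a tuple in $\K$, an element of $\D(\K)$ can be written down in time
polynomial in $k$ and $d$, without any numerical computation. Indeed, a
cover of a triangulated sphere with branch points among the vertices is
obtained from its monodromy by cutting along a tree and gluing, and it is
again triangulated. We do this in turn for the maps $\gamma$,
$s\mapsto s^{k-1}$, $g$ and $f$.

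For $\gamma$ we use an $a$-cycle and an $(m+1)$-cycle with one letter in
common. They give the data of table \ref{table gamma}, and these data
determine $\gamma$, since they determine $\gamma'$ up to a constant. As a
root of $P$ we take any simple zero of $\gamma$. We then choose a simple arc
from $0$ to $1$ which avoids $\infty$. Its preimage under $s\mapsto s^{k-1}$
is a star, and the monodromy of $g$ along the rays of this star is
$(1\;k),\dots,(k-1\;k)$. The choice of the arc does not matter, because all
such arcs are isotopic. Finally $f$ is glued from the given tuple along any
system of cuts; another system gives another cover in the same class.

\begin{theorem}\label{thm reduction}
There is a polynomial time algorithm which takes two tuples, representing
Hurwitz classes $\K$ and $\K'$ of degree $d$ with $k\geq3$ branch points,
and returns two dessins which are Galois conjugate if and only if $\K=\K'$.
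\end{theorem}

\begin{proof}
Fix $s$ with $P(s^{k-1})=0$. Take $f\in\K$ and $f'\in\K'$ branched over
$g^{-1}(s)$, and $f_0\in\K$ branched over $g^{-1}(0)$. These two sets are
disjoint. So the monodromy group of the fibre product $f\times f_0$ over
$\PP^1$ is the product of those of $f$ and $f_0$, and $f\times f_0$ is
connected of degree $d^2$. Moreover $f$ is its largest subcover which is
unbranched over $g^{-1}(0)$, and $f_0$ is its largest subcover which is
unbranched elsewhere. Since $h$ vanishes on $g^{-1}(0)$, the maps
\[ \beta:=\gamma\circ h\circ(f\times f_0),\qquad
   \beta':=\gamma\circ h\circ(f'\times f_0) \]
are dessins. They can be constructed in polynomial time as above, using the
same $s$ and $f_0$ for both.

If $\K=\K'$, then $(s,f,f_0)$ and $(s,f',f_0)$ lie on the same geometric
component of $Y\times\mathcal H_0$. They are conjugate by theorem
\ref{thm hilbert}, and hence so are $\beta$ and $\beta'$.

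Conversely, suppose that $\beta^\sigma=\beta'$. By lemma \ref{lem unique},
$(f\times f_0)^\sigma$ is isomorphic to $\zeta(f'\times f_0)$ for some
$\zeta\in Z$. The set $g^{-1}(0)$ is stable under $\sigma$ and $\zeta$. So
$f^\sigma\cong\zeta f'$ and $f_0^\sigma\cong\zeta f_0$. The first
isomorphism gives $\K^\sigma=\K'$ and the second gives $\K^\sigma=\K$.
\end{proof}

For the next theorem we need a result of Kulikov \cite{Kulikov}: the covers
of degree $d$ with monodromy group $S_d$ and a given list of cycle types
form at most one Hurwitz class, provided that the list contains at least
$3(d-1)$ transpositions. We also use the classical character formulas for
$S_d$, see \cite{LZ,Macdonald}. The encoding of matchings by sums of
integers is the usual one from \cite{GJ}, and the encoding of such sums by
character values follows an idea of \cite{IPP}. We need a version in which
all covers are connected and form one class, so we give the whole argument.

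\begin{theorem}\label{thm hard}
Computing $M(\beta)$ from a pair of permutations representing $\beta$ is
\#P-hard under polynomial time Turing reductions.
\end{theorem}

\begin{proof}
Counting the perfect matchings of a bipartite graph is \#P-hard
\cite{Valiant}. Consider such a graph, with vertices $1,\dots,t$ on each
side, with $q\geq2$ edges and without isolated vertices. We will compute its
number of perfect matchings from polynomially many values of $M$.

We first translate matchings into sums. Put $L:=tq+1$. For a left vertex $i$
of valency $\delta$ we take the number $iL$ once and the number $iL+1$
exactly $\delta-1$ times. For a right vertex $j$ of valency $\delta$ we take
$jL^2+1$ once and $jL^2$ exactly $\delta-1$ times. This gives a list
$b_1,\dots,b_{2q}$. Number the edges $1,\dots,q$, and put $T_e:=jL^2+iL+1$
if the edge $e$ joins $i$ and $j$. The $b$'s and the $T$'s have the same sum
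$S$. Let $W$ be the number of ways to distribute the entries of the list
over the edges such that every edge $e$ receives total $T_e$.

There are no carries in base $L$. So every edge receives at least one left
entry and at least one right entry, and hence exactly one of each. The edge
joining $i$ and $j$ receives either $iL$ and $jL^2+1$, or $iL+1$ and $jL^2$.
The edges of the first kind form a perfect matching. So $W$ is the number of
perfect matchings times $\prod(\delta-1)!$, the product being over all
vertices. It suffices to compute $W$.

Let $K$ be the least power of $2$ with $K\geq2q$, and let $B$ be the least
power of $2$ with $B>4(KS+q^2)$. Put
\[ A_e:=B-KT_e+\epsilon_e,\qquad
   \epsilon_1=\dots=\epsilon_{q-1}:=1,\quad\epsilon_q:=1-q. \]
Put $d:=qB$, which is polynomial in the size of the graph. Let $\mu$ be the
partition of $d$ with parts $A_1,\dots,A_q,Kb_1,\dots,Kb_{2q}$, and let
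$\nu$ be the partition with $q$ parts equal to $B$. For $u\geq3d$ and
$v\geq0$ we consider the tuples in $S_d$ with product $1$ which consist, in
this order, of an element of type $\mu$, an element of type $\nu$, $u$
transpositions and $v$ cycles of length $3$. Let $N(u,v)$ be their number up
to conjugation.

We claim that every such tuple generates $S_d$. The size of an orbit is a
sum of parts of $\mu$, and it is a multiple of $B$. No nonempty proper
subset of the $\epsilon_e$ has a sum divisible by $K$, so this sum of parts
involves all of the $A_e$ or none. In the second case it is at most $KS<B$,
which is impossible. So there is only one orbit. Suppose next that there is
a system of blocks of size at least $2$. Transpositions and $3$-cycles fix
every block, so the first two entries of the tuple permute the blocks
cyclically. The number of blocks then divides both $B$, a power of $2$, and
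$A_1$, which is odd. So the group is primitive. It contains a transposition,
and the claim follows.

We can now compute $N(u,v)$ from one value of $M$. If the signs of the
entries have product $-1$, then $N(u,v)=0$. Otherwise we obtain a tuple by
choosing all entries except the transpositions at will, and completing it
with transpositions. By Kulikov's theorem, the covers with these cycle types
form one class $\K$, with $k=u+v+2$. This class is Galois stable, because
conjugation preserves cycle types. Taking into account the positions of the
types among the branch points, theorem \ref{thm orbits} gives
\[ M(\beta)=6k^2d^2\,\frac{k!}{u!\,v!}\,N(u,v)
   \qquad\mbox{for }\beta\in\D(\K). \]

It remains to recover $W$ from these numbers. Conjugation acts freely on our
tuples, so the formula of Frobenius reads
\begin{equation}\label{eqn frobenius}
N(u,v)=\frac1{z_\mu z_\nu}\sum_{\lambda}
\chi^\lambda(\mu)\chi^\lambda(\nu)\,f_2(\lambda)^uf_3(\lambda)^v.
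\end{equation}
Here $\lambda$ runs through the partitions of $d$, and $z_\mu,z_\nu$ are the
orders of the centralizers. The central characters of a transposition and of
a $3$-cycle are
\[ f_2(\lambda)=\sum c,\qquad f_3(\lambda)=\sum c^2-\binom d2, \]
where $c$ runs through the contents (column minus row) of the cells of
$\lambda$. They are integers of absolute value at most $d^2$ and $d^3$.

We show that $\lambda=\nu$ is the only partition with
$\chi^\lambda(\nu)\neq0$, $f_2(\lambda)=f_2(\nu)$ and
$f_3(\lambda)=f_3(\nu)$. By the Murnaghan--Nakayama rule, such a $\lambda$
is a union of $q$ rim hooks of length $B$. Let the $i$-th rim hook have
contents $\ell_i,\ell_i+1,\dots,\ell_i+B-1$. The values of $f_2$ and $f_3$
determine $\sum\ell_i$ and $\sum\ell_i^2$. So these sums are the same as for
the rows of $\nu$, which start at $0,-1,\dots,1-q$. In particular
$|\ell_i|\leq q^2<B/4$. Let $n_c$ be the number of cells of $\lambda$ with
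content $c$. For $|c|<B/4$, the difference $n_c-n_{c-1}$ is the number of
$i$ with $\ell_i=c$. For any partition this difference is at most $1$, and
it is at most $0$ if $c>0$. So the $\ell_i$ are distinct and not positive.
Their sum is $-\binom q2$, so they are $0,-1,\dots,1-q$. Thus $\lambda$ has
the same contents as $\nu$, and $\lambda=\nu$.

We have $f_2(\nu)=qB(B-q)/2\neq0$. Consider the polynomial
\[ Q(x,y):=x^{3d}\prod_{\substack{|i|\leq d^2\\ i\neq f_2(\nu)}}(x-i)
   \prod_{\substack{|j|\leq d^3\\ j\neq f_3(\nu)}}(y-j), \]
and replace each of its monomials $x^uy^v$ by $N(u,v)$. By
(\ref{eqn frobenius}) and the previous paragraph, the result is
\[ \frac{Q(f_2(\nu),f_3(\nu))}{z_\mu z_\nu}\,\chi^\nu(\mu)\chi^\nu(\nu), \]
and the first factor is known and nonzero. So we can compute
$\chi^\nu(\mu)\chi^\nu(\nu)$ in polynomial time from polynomially many
values of $M$.

By the character formula of Frobenius, $\chi^\nu(\rho)$ is the sum over
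$\tau\in S_q$ of $\mathrm{sgn}(\tau)$ times the number of ways to distribute
the parts of $\rho$ over $q$ boxes such that box $i$ receives total
$B+\tau(i)-i$. For $\rho=\nu$ only $\tau=1$ contributes, and
$\chi^\nu(\nu)=q!$. Now let $\rho=\mu$. Any two of the $A_e$ have a sum
greater than $B+q$, so every box contains exactly one of them. If box $i$
contains $A_e$, then $\tau(i)-i\equiv\epsilon_e\pmod K$, and hence
$\tau(i)-i=\epsilon_e$. It follows that $\tau$ is the cycle
$(1\;2\;\cdots\;q)$ and that $A_q$ lies in box $q$. The other $A_e$ can be
placed in $(q-1)!$ ways. The box containing $A_e$ must then be filled with
parts $Kb_j$ of total $KT_e$. We conclude that
\[ \chi^\nu(\mu)\chi^\nu(\nu)=(-1)^{q-1}(q-1)!\,q!\,W. \]
This gives $W$ and finishes the proof.
\end{proof}

Although no efficient rule for $M(\beta)$ is to be expected in general,
every closed formula for the Hurwitz number of a Galois stable class now
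becomes one for the degree of a field of moduli. For example, by the
theorems of Clebsch and Hurwitz (see \cite{LZ}), the rational functions of
degree $d\geq3$ with $2d-2$ simple branch points form one class $\K_d$, and
$H(\K_d)=(2d-2)!\,d^{d-3}/d!$. Theorem \ref{thm orbits} then yields the
following.

\begin{corollary}
Let $d\geq3$. The dessins in $\D(\K_d)$ have genus $0$ and are all Galois
conjugate. Their fields of moduli have degree
\[ 24\,d^{\,d-1}(d-1)^2\,\frac{(2d-2)!}{d!}. \]
\end{corollary}

\end{document}
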